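\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath}

\newcommand{\nn}{\nonumber}
\newcommand{\sh}{\sinh\psi}
\newcommand{\ch}{\cosh\psi}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title{Exact structure functions for electron-proton scattering with and
without polarization: all-order bounds on the leptonic contribution to the
$G_E(p)/G_M(p)$ discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The leptonic radiative corrections to elastic electron-proton scattering are
treated to all orders in $\alpha$, for polarized and unpolarized observables
and for arbitrary experimental cuts. The cross sections keep a Drell-Yan form,
with a positive $3\times3$ matrix in place of the electron structure function.
The distortion of the form factor ratio is bounded by the longitudinal
structure function of the electron. This function obeys the sum rule
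$\int_0^1F_L\,dx=[\alpha(Q^2)/3\pi][1+O(\alpha)]$, whose corrections are not
enhanced by large logarithms at any order. It follows that $G_E/G_M$ from
polarization transfer changes by less than 2\% for any cuts, provided that
$\epsilon\ge0.3$ and the overall radiative factor exceeds 0.6. The normalized
Rosenbluth slope, measured with proton detection in a fixed inelasticity window
of the usual width, changes by at most $1.1\times10^{-3}$, while the observed
excess is $0.06$--$0.11$. Soft emission by the proton and its interference with
electron emission are given as compact $K$ factors.
\end{abstract}

\maketitle

\section{Introduction}

The radiative corrections (RC) to elastic electron-proton ($ep$) scattering
fall into two classes. In the first, which we call leptonic, only one photon is
attached to the proton, while any number of real and virtual photons and pairs
may appear on the electron side. In the second, at least two photons are
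attached to the proton, as in two photon exchange and proton bremsstrahlung.
The first class is enhanced by $L=\ln(Q^2/m^2)\simeq16$, where $m$ is the
electron mass, and by the logarithm of the experimental resolution.

The first order RC used in most analyses are those of Refs.~\cite{MoTsai,MaxT}.
The leading powers of $L$ are summed by the electron structure functions (SFs)
\cite{KF}. More recently, the large logarithms were resummed in effective field
theory \cite{Hill}, and the second order leptonic corrections were computed in
fully differential form \cite{NNLO}. Current work adds hadronic models of two
photon exchange to fixed order calculations \cite{Recent}.

The interest in higher orders comes from the disagreement between the values of
$G_E/G_M$ given by polarization transfer \cite{Pol} and by Rosenbluth
separation. It persists when the recoil proton is detected instead of the
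electron \cite{Qa05,Qa24}, and it is usually ascribed to two photon exchange
\cite{TPE}.

In Ref.~\cite{BKT} the polarized and unpolarized cross sections were written in
Drell-Yan form, with leading and next-to-leading logarithmic accuracy, and it
was argued that leptonic RC alone remove the discrepancy.

In Ref.~\cite{AAM} the SF method was applied to the recoil polarization. In
Ref.~\cite{AAIM} the complete first order leptonic RC were obtained for a cut
on the inelasticity reconstructed from the proton. The corrections to the
polarization ratio were small in both cases. Actual coincidence cuts are more
complicated, and in the analysis of Ref.~\cite{Puckett} the RC were evaluated
with an effective inelasticity cut.

The work closest to ours is Ref.~\cite{FG}. There, the unpolarized cross
section for inclusive proton detection was expressed exactly through the deep
inelastic SFs of the electron. These were evaluated at one loop and, with
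leading logarithmic accuracy, at two loops.

These calculations evaluate a finite number of orders, or of towers of
logarithms, for specified cuts. Our aim is to bound the effect of all orders,
for all cuts. We show first that, whatever the cuts, the leptonic correction to
the polarization ratio is a shift of one kinematical variable, and that
positivity bounds this shift by the longitudinal SF of the electron. The same
function bounds the change of the Rosenbluth slope in proton detection. We show
next that its integral is fixed by energy-momentum conservation, which
eliminates the large logarithms. The tools are known: the density matrix of a
virtual photon \cite{BGMS}, and the coefficient functions of deep inelastic
scattering \cite{AM,Larin}. To our knowledge the polarized all-order formulas,
the sum rule and the resulting bounds are new.

Section~\ref{sec:DY} derives the cross sections and the inequalities, and
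Section~\ref{sec:sum} the sum rule. Section~\ref{sec:K} gives the $K$ factors
of the second class of RC for proton detection. The comparison with experiment
is made in Section~\ref{sec:res} and is followed by the conclusion. Coefficient
functions and soft photon integrals are collected in two appendices.

\section{Exact Drell-Yan form of the unpolarized and polarized cross sections}
\label{sec:DY}

\subsection{The matrix of structure functions}

Consider $e(k)+p(p)\to X+p(p')$, where $X$ contains the scattered electron and
all the radiation. The target is unpolarized, and the beam has laboratory
energy $E$ and positive helicity. We keep all logarithms of $m$ and drop power
corrections in $m/Q$. Define
\begin{equation}
q=p'-p,\quad Q^2=-q^2,\quad \tau=\frac{Q^2}{4M^2},\quad
x=-\frac{Q^2}{2kq}=\frac{Q^2}{Q^2+p_X^2-m^2}\le1,
\end{equation}
where $M$ is the proton mass. Both $Q^2$ and $x$ are fixed by the proton
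momentum. In the Breit frame of the proton,
\begin{equation}
q=(0,0,0,Q),\quad p+p'=(2M\sqrt{1+\tau},0,0,0),\quad
k=\frac{Q}{2x}(\ch,\sh,0,1).
\end{equation}
From $k(p+p')=2ME-Q^2/2x$ one finds
\begin{equation}
\ch=\frac{2xE-Q^2/2M}{Q\sqrt{1+\tau}},\qquad
\epsilon\equiv\frac{\sinh^2\psi}{1+\cosh^2\psi}.
\label{eq:psi}
\end{equation}
Thus $\epsilon$ is the usual virtual photon polarization, evaluated at the beam
energy $xE$.

The sum of all diagrams of the leptonic class is
\begin{equation}
{\cal M}=\frac{4\pi\alpha}{Q^2[1-\Pi(Q^2)]}\,j_\mu(X)J^\mu .
\end{equation}
Here $\Pi$ is the vacuum polarization, $J^\mu$ is the proton current, and
$j^\mu(X)$ is the full one-photon irreducible current for $e\to X$. Current
conservation gives $qj=0$, so that
\begin{equation}
j=a_0e_0+a_+e_++a_-e_-,\quad e_0=(\ch,\sh,0,0),\quad
e_\pm=\frac{(\sh,\ch,\pm i,0)}{\sqrt2}.
\label{eq:basis}
\end{equation}

We describe the cuts by the probability $A$, $0\le A\le1$, that an event is
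accepted. It may depend on all the momenta in any way. The matrix of SFs is
\begin{equation}
D^A_{\lambda\lambda'}=\frac1{4\pi}\sum_X(2\pi)^4\delta^4(k-q-p_X)\,
A\,a_\lambda a^*_{\lambda'},\qquad\lambda,\lambda'=+,0,-,
\label{eq:D}
\end{equation}
where the sum includes spins and phase space. This matrix is positive
semidefinite. In Born approximation $|a_+|^2=2Q^2$ and $a_0=a_-=0$, so for
$A=1$ the only nonzero element is $D_{++}=\delta(1-x)$.

In terms of Pauli spinors, $J^0=2MG_E\chi'^\dagger\chi$ and
$\vec J=G_M\chi'^\dagger\,i\vec\sigma\times\vec q\,\chi$. Hence
$jJ=2M\chi'^\dagger T\chi$, with
$T=G_Ej^0+i\sqrt\tau G_M(j^2\sigma_1-j^1\sigma_2)$, and
\begin{align}
\tfrac12{\rm Tr}\,TT^\dagger&=G_E^2|j^0|^2+\tau G_M^2(|j^1|^2+|j^2|^2),\nn\\
\tfrac12{\rm Tr}\,\sigma_1TT^\dagger&=-2\sqrt\tau G_EG_M\,{\rm Im}(j^{0*}j^2),\nn\\
\tfrac12{\rm Tr}\,\sigma_3TT^\dagger&=2\tau G_M^2\,{\rm Im}(j^{1*}j^2).
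\label{eq:traces}
\end{align}
The laboratory is reached by a boost along $\vec q$. The last two lines
therefore give the transverse and longitudinal recoil polarizations, $P_T$ and
$P_L$.

Let $\Phi_0=d\sigma/dx\,dQ^2$ and $\Phi_{T,L}=P_{T,L}\Phi_0$. We insert
Eq.~(\ref{eq:basis}) in Eq.~(\ref{eq:traces}) and use the flux $4ME$, the phase
space $d^3p'/2p'_0=\pi Q^2dQ^2dx/(4x^2ME)$, and the identities
$(1-\epsilon)\cosh^2\psi=1+\epsilon$ and $(1-\epsilon)\sinh^2\psi=2\epsilon$.
The result is
\begin{align}
\Phi_0&=\frac{C}{1-\epsilon}\Big\{D^A(\tau G_M^2+\epsilon G_E^2)
+D^A_{00}\big[G_E^2+\epsilon(G_E^2+2\tau G_M^2)\big]\nn\\
&\hspace{2.2cm}+(G_E^2+\tau G_M^2)
\big[2\epsilon W+\sqrt{2\epsilon(1+\epsilon)}\,V'\big]\Big\},
\label{eq:Phi0}\\
\Phi_T&=-C\sqrt\tau\,G_EG_M\,(\Delta^A\sh+V\ch),\label{eq:PhiT}\\
\Phi_L&=C\,\tau G_M^2\,(\Delta^A\ch+V\sh),\label{eq:PhiL}
\end{align}
where $C=2\pi\alpha^2/(x^2E^2Q^2|1-\Pi|^2)$ and
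\begin{gather}
D^A=D^A_{++}+D^A_{--},\qquad\Delta^A=D^A_{++}-D^A_{--},\qquad
W={\rm Re}\,D^A_{+-},\nn\\
V=\sqrt2\,{\rm Re}(D^A_{+0}-D^A_{-0}),\qquad
V'=\sqrt2\,{\rm Re}(D^A_{+0}+D^A_{-0}).
\end{gather}
No expansion in $\alpha$ and no soft or collinear approximation has been made.
For $|V|<\Delta^A$, Eqs.~(\ref{eq:PhiT}) and (\ref{eq:PhiL}) give
\begin{equation}
\frac{P_T}{P_L}=-\frac{G_E}{\sqrt\tau\,G_M}\tanh(\psi+\eta),\qquad
\tanh\eta=\frac{V}{\Delta^A}.
\label{eq:shift}
\end{equation}
The whole leptonic correction to the ratio is the shift $\eta$, which does not
depend on the form factors. In particular, it cannot displace a zero of $G_E$.

\subsection{Detection of the proton alone}

In the frame where $e_0$ is the time axis, both $\vec k$ and $\vec q$ lie along
the third axis. Let $X_\phi$ be the state $X$ rotated by an angle $\phi$ about
this axis. The rotation leaves $k$, $q$ and the phase space measure unchanged,
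and it multiplies the beam state by a phase. Since $j^\mu$ is a vector,
\begin{equation}
a_\lambda(X_\phi)=e^{-i\lambda\phi}a_\lambda(X),
\label{eq:rot}
\end{equation}
up to a phase common to all $\lambda$.

For $A=1$ the integral over $\phi$ removes the off-diagonal elements, so
$V=V'=W=0$. The diagonal elements $D_+,D_0,D_-\ge0$ are built from $k$ and $q$
only. They depend on $x$ and $Q^2$, but not on $\epsilon$. In terms of the deep
inelastic SFs of the electron,
\begin{equation}
D\equiv D_++D_-=2F_1,\qquad D_+-D_-=2g_1,\qquad 2xD_0=F_2-2xF_1\equiv F_L .
\end{equation}
Equation~(\ref{eq:Phi0}) then reduces to the formula of Ref.~\cite{FG}.

In this case $\eta=0$. The Born relation between $P_T/P_L$ and $G_E/G_M$ thus
holds to all orders and along the entire radiative tail, once $E$ is replaced
by $xE$. At first order this agrees with Eq.~(39) of Ref.~\cite{AAIM}, where
the two polarized structures contain the same radiative factor.

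At fixed $x$, the braces in Eq.~(\ref{eq:Phi0}) are exactly linear in
$\epsilon$. We integrate their slope and their intercept over a window
$1-\delta\le x\le1$, with weight $x$, and define
\begin{equation}
N(\delta)=\int_{1-\delta}^1xD\,dx,\qquad
N_0(\delta)=\int_{1-\delta}^1xD_0\,dx,\qquad r=\frac{N_0}{N}.
\end{equation}
$N$ is the usual overall radiative factor, equal to one in Born approximation.
The true ratio of slope to intercept is $S=G_E^2/(\tau G_M^2)$, and the
observed one is $S_{obs}=[S+r(S+2)]/(1+rS)$. Therefore
\begin{equation}
S_{obs}-S=r\,\frac{(1+S)(2-S)}{1+rS}\le\frac94\,\frac{N_0}{N}.
\label{eq:slope}
\end{equation}
The shift is nonnegative for $S\le2$, which covers the region of the
discrepancy.

\subsection{Arbitrary cuts}

A coincidence experiment breaks the azimuthal symmetry, and $V$ need not
vanish. By Eq.~(\ref{eq:rot}), the contribution of $X_\phi$ to $V$, before the
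factor $A$, is
\begin{equation}
\sqrt2\,{\rm Re}\big[e^{-i\phi}(a_+a_0^*-a_-^*a_0)\big]=v\cos(\phi-\phi_0),
\qquad 0\le v\le\sqrt2\,|a_0|(|a_+|+|a_-|).
\end{equation}
For any function $0\le A(\phi)\le1$,
\begin{equation}
\left|\int_0^{2\pi}\frac{d\phi}{2\pi}\,A(\phi)\cos(\phi-\phi_0)\right|
\le\frac1\pi .
\end{equation}
Summing over $X$ and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}
|V|\le\frac{\sqrt2}{\pi}\sqrt{D_0}\,\big(\sqrt{D_+}+\sqrt{D_-}\big)
\le\frac2\pi\sqrt{DD_0}.
\label{eq:V}
\end{equation}
The right hand side does not depend on the cuts. The first inequality cannot be
improved from a knowledge of the $D_\lambda$ alone. It is saturated if the
$|a_\lambda|$ are in fixed proportion, the two terms in $v$ are in phase, and
the cut keeps the half of the azimuth where the cosine is positive.

Now take any window that contains the accepted events; it need not be narrow.
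The ratio $R=G_E/G_M$ is extracted with the kinematical factors of each event:
\begin{equation}
R_{obs}\equiv-\sqrt\tau\,
\frac{\int dx\,x^3\,\Phi_T/\sh}{\int dx\,x^3\,\Phi_L/\ch}
=R\,\frac{N_A+\int dx\,xV\coth\psi}{N_A+\int dx\,xV\tanh\psi}.
\end{equation}
Here $N_A=\int x\Delta^A dx$ is the radiative factor of the polarized cross
section with the actual cuts. Applying the Cauchy-Schwarz inequality to $X$ and
$x$ together gives $\int x|V|dx\le B$, with $B=(2/\pi)\sqrt{NN_0}$. Moreover,
$\coth\psi-\tanh\psi=(1-\epsilon)/\sqrt{2\epsilon(1+\epsilon)}$ decreases with
$\epsilon$. For $N_A>B$ it follows that
\begin{equation}
\left|\frac{R_{obs}}{R}-1\right|\le
\frac{1-\epsilon_0}{\sqrt{2\epsilon_0(1+\epsilon_0)}}\;\frac{B}{N_A-B},
\label{eq:ratio}
\end{equation}
where $\epsilon_0$ is the smallest accepted value of $\epsilon$. For the
opposite beam helicity, parity interchanges $D_+$ and $D_-$ and leaves $B$
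unchanged. Equation~(\ref{eq:ratio}) therefore also holds for half the
difference between the two helicities, which is the measured quantity.

\section{Sum rule for the longitudinal structure function}
\label{sec:sum}

Both bounds, (\ref{eq:slope}) and (\ref{eq:ratio}), are controlled by $N_0$.
Its expansion contains growing powers of $L$ and $\ln\delta$. However, $D_0$ is
nonnegative, so
\begin{equation}
N_0(\delta)\le\frac12\int_0^1F_L(x,Q^2)\,dx
\label{eq:markov}
\end{equation}
for every $\delta$. This removes $\ln\delta$. We now show that it also removes
$L$, working in the QED of electrons and photons.

We use the factorization theorem of deep inelastic scattering \cite{CSS}. To
all orders and up to powers of $m^2/Q^2$, $F_L$ is a convolution of massless
coefficient functions with the distributions $f_e$ (electrons plus positrons)
and $f_\gamma$ in the electron. At the $\overline{\rm MS}$ scale $\mu=Q$, the
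coefficient functions are series in the running coupling $\ab=\alpha(Q^2)$ and
contain no other dependence on $m$. Their first term is that of Ref.~\cite{AM},
with $C_F=T_R=1$:
\begin{equation}
F_L(x)=\frac{\ab}{\pi x}\int_x^1dz\,
\big[u^3\,zf_e(z)+4u^3(1-u)\,zf_\gamma(z)\big]+O(\ab^2),\qquad u=\frac xz .
\label{eq:FL}
\end{equation}
The distributions contain all powers of $\alpha L$. Conservation of the
energy-momentum tensor imposes the exact relation
\begin{equation}
\xi_e+\xi_\gamma=1,\qquad\xi_i=\int_0^1zf_i(z)\,dz .
\label{eq:mom}
\end{equation}

The integral of the convolution over $x$ is
$c_e(\ab)\xi_e+c_\gamma(\ab)\xi_\gamma$, where the $c_i$ are power series with
numerical coefficients. At fixed $z$ one has $dx/x=du/u$, and
\begin{equation}
\int_0^1u^2du=\int_0^14u^2(1-u)\,du=\frac13 .
\end{equation}
Thus $c_e$ and $c_\gamma$ have the same first term, $\ab/3\pi$, and the
distributions drop out by Eq.~(\ref{eq:mom}). With the second term, given in
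Appendix~\ref{app:c}, the sum rule reads
\begin{equation}
\int_0^1F_L\,dx=\frac{\ab}{3\pi}
\left[1-\frac\ab\pi\,(2.151-0.386\,\xi_\gamma)+O(\ab^2)\right].
\label{eq:sum}
\end{equation}
At every order the coefficient is a linear function of $\xi_\gamma$, with
numerical constants. Apart from the running coupling, $L$ enters only through
this momentum fraction, which is about $0.025$ at the values of $Q^2$ of
interest.

The correction in Eq.~(\ref{eq:sum}) is negative for any $0\le\xi_\gamma\le1$.
Hence $N_0\le\ab/6\pi$, up to relative terms of order $\ab^2$ with no
logarithmic enhancement. Similarly,
$N\le\int_0^1F_2\,dx=\xi_e+O(\ab)\le1+O(\ab)$. With $\ab\simeq1/135$, which
holds for $Q^2=1$--$10$~GeV$^2$, we arrive at the main result:
\begin{equation}
S_{obs}-S\le\frac{3\ab}{8\pi N}\simeq\frac{8.8\times10^{-4}}{N},\qquad
B\le\frac2\pi\sqrt{\frac{\ab N}{6\pi}}<0.013 .
\label{eq:main}
\end{equation}

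For a narrow window there is a stronger bound, of lower formal accuracy. In
leading logarithmic approximation the distributions are nonnegative, and both
kernels in Eq.~(\ref{eq:FL}) are at most one. Equation~(\ref{eq:mom}) then
gives $F_L\le\ab/(\pi x)$, so that
\begin{equation}
N_0(\delta)\le\frac{\ab}{2\pi}\ln\frac1{1-\delta}.
\label{eq:narrow}
\end{equation}
This includes all powers of $\alpha L$, but omits relative corrections of order
$\alpha\ln^2\delta$.

Muons and hadrons on the electron side are included in the formulas of
Section~\ref{sec:DY}, but not in the sum rule. They enter it first at order
$\alpha^2$, mainly through the small fraction $\xi_\gamma$. We estimate that
they change its value by a few percent.

\section{The $K$ factors from proton emission and interference}
\label{sec:K}

For proton detection in a fixed window, the leptonic RC leave almost no
$\epsilon$ dependence. What remains comes from the second class of RC. Its
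first order treatment for this arrangement goes back to Ref.~\cite{MY}, and the
need to avoid the peaking approximation was stressed in Ref.~\cite{SS}.

We include these terms at first order and in the soft photon limit, with the
full angular distribution. This section is therefore an approximation, and the
bounds above do not depend on it. For $\delta\ll1$,
\begin{equation}
\frac{d\sigma}{dQ^2}=\frac{d\sigma^{Born}}{dQ^2}\,\frac{N(\delta)}{|1-\Pi|^2}
\left[1+\frac\alpha\pi(ZK_{int}+K_p)+Z\delta_{2\gamma}\right],
\label{eq:K}
\end{equation}
where $Z=+1$ for electrons and $Z=-1$ for positrons.

Let $E'=E-Q^2/2M$ and $\rho=E/E'$, and let $\lambda$ now denote a photon mass.
We write the two photon exchange correction as $Z\delta_{2\gamma}$ plus the
infrared part $-(2Z\alpha/\pi)\ln\rho\,\ln(Q^2/\lambda^2)$ of
Ref.~\cite{MaxT}. Adding the real emission computed in
Appendix~\ref{app:soft}, we find
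\begin{align}
K_{int}&=4\ln\rho\,\ln\delta,\label{eq:Kint}\\
K_p&=2(\varphi\coth\varphi-1)\ln\delta+\ln[1+(1+\tau)\sinh^2\psi]\nn\\
&\quad-2\coth\varphi\int_0^{\varphi/2}dy\,\ln(1+\sinh^2\psi\cosh^2y),
\label{eq:Kp}
\end{align}
with $\cosh\varphi=1+2\tau$. In $K_p$, a function of $Q^2$ alone has been
absorbed in the form factors, together with the proton vertex correction. Hard
emission by the proton, which includes quasi-real Compton scattering
\cite{SS}, is not contained in Eq.~(\ref{eq:K}).

\section{Results and Discussion}
\label{sec:res}

Consider first polarization transfer. For $\epsilon_0\ge0.3$ the kinematical
factor in Eq.~(\ref{eq:ratio}) is below $0.80$. If $N_A\ge0.6$,
Eq.~(\ref{eq:main}) gives
\begin{equation}
|R_{obs}/R-1|<1.8\% .
\end{equation}
This holds for any cuts on the electron, the proton and the radiation, and it
requires only a rough value of $N_A$. If the accepted events have $x>0.97$,
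Eq.~(\ref{eq:narrow}) lowers the limit to about $0.5\%$.

For the Rosenbluth method we use the proton detection data of
Ref.~\cite{Qa05}: $\mu_pR=0.902(38)$, $0.961(51)$ and $1.097(77)$ at
$Q^2=2.64$, $3.20$ and $4.10$~GeV$^2$, where $\mu_p=2.793$. We compare them
with the polarization fit quoted in Ref.~\cite{BKT},
$\mu_pR=1-0.130\,(Q^2/{\rm GeV}^2-0.04)$. The corresponding slopes, $S_{Ros}$
and $S_{pol}$, are listed in Table~\ref{tab}. They differ by $0.06$--$0.11$.

\begin{table}
\caption{\label{tab}Normalized slopes and effects of the cuts. The windows
$\delta_1$ and $\delta_2$ belong to the lowest and the highest $\epsilon$ of
Ref.~\cite{Qa24}. The last three columns give the change, between these two
settings, of $\ln[(1+\epsilon S_{Ros})/(1+\epsilon S_{pol})]$ (the excess), of
$\ln N$, and of $\alpha K_{int}/\pi$.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$Q^2$ (GeV$^2$)&$S_{Ros}$&$S_{pol}$&range of $\epsilon$&$\delta_1$&$\delta_2$
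&excess&$\ln N$&$\alpha K_{int}/\pi$\\ \hline
2.64&0.139(12)&0.075&0.117--0.865&0.0068&0.0157&4.3\%&3.7\%&4.8\%\\
3.20&0.130(14)&0.049&0.131--0.813&0.0059&0.0121&5.1\%&3.2\%&4.8\%\\
4.10&0.133(19)&0.025&0.160--0.709&0.0049&0.0103&5.5\%&3.4\%&4.6\%
\end{tabular}
\end{ruledtabular}
\end{table}

The experiment cuts on the deficit $\Delta P$ of the proton momentum $P$ at
fixed angle $\theta_p$. If $E_p$ and $T_p$ are the total and kinetic proton
energies, then $M/(xE)=(P/T_p)\cos\theta_p-1$. Differentiating at $x=1$ gives
$\delta=(E+M)\Delta P/(E_pP)$. The windows in Table~\ref{tab} follow from the
cuts $\Delta P=12$--$17$~MeV listed in Ref.~\cite{Qa24}.

For small $\delta$, the first order result of Refs.~\cite{AAIM,FG} is
\begin{equation}
\ln N(\delta)\simeq\frac\alpha\pi\left[\Big(L-\frac74\Big)\ln\delta
-\frac12\ln^2\delta+\frac34L-\frac54-\frac{\pi^2}{6}\right].
\label{eq:N}
\end{equation}
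It gives $N>0.8$ for all these windows, and Eq.~(\ref{eq:main}) then yields
\begin{equation}
S_{obs}-S\le1.1\times10^{-3}.
\end{equation}
The observed difference is more than fifty times larger. The accuracy of
Eq.~(\ref{eq:N}) is unimportant here: a shift of $0.06$ would require
$N<0.015$, that is, the loss of more than 98\% of the elastic peak.
Equation~(\ref{eq:narrow}) puts the actual shift at about $5\times10^{-5}$ or
less.

The bound applies when the same window is used at all $\epsilon$. In
Ref.~\cite{Qa24} the windows differ, and the ratio $N(\delta_2)/N(\delta_1)$
also enters. This is a 3--4\% effect of the radiative tail, for which the
published data are already corrected. It would have to be more than twice as
large to account for the excess as well. Since the logarithms of $\delta$
exponentiate \cite{Thr}, higher orders should change it by a relative amount of
order $\alpha L/\pi\simeq4\%$.

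This last step is an estimate and not a bound, but it can be avoided in the
analysis. Because $D(x,Q^2)$ does not depend on $\epsilon$, the ratio can be
read from the tail measured at a single beam energy. Alternatively, the choice
$\Delta P\propto1/(E+M)$ makes the windows equal.

The same mechanism explains the large change of slope found in Ref.~\cite{BKT}.
There the electron energy is required to exceed a fixed fraction $c$ of its
elastic value, which gives the initial state radiation a window
$\delta\simeq\rho(1-c)$. The SF then supplies the $\epsilon$ dependent factor
$\rho^{(\alpha/\pi)(L-1)}$. Its first order term is already contained in the
standard correction $(\alpha/\pi)(L-1)\ln[\rho(1-c)^2]$ \cite{MoTsai,MaxT}.

The last column of Table~\ref{tab} shows that the soft interference is as large
as the excess. It must therefore be removed accurately before $\delta_{2\gamma}$
is extracted, especially in the proposed comparison of positrons and electrons
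\cite{AY}. A photon emitted along the scattered electron does not change $x$.
Any part of the interference that a peaking approximation assigns to that
direction is consequently missing from the tail. Equation~(\ref{eq:Kint}) is
free of this problem.

\section{Conclusion}

We have replaced the logarithmic approximation to the leptonic RC by an exact
representation, valid for polarized and unpolarized $ep$ scattering with any
cuts. Lorentz invariance, current conservation and positivity lead to the
inequalities (\ref{eq:slope}) and (\ref{eq:ratio}). The sum rule
(\ref{eq:sum}) turns them into numerical bounds without an expansion in the
large logarithms.

Leptonic RC cannot appreciably change the polarization result, nor the
Rosenbluth slope measured with proton detection in a fixed window. Subject to
the estimate made for unequal windows, they do not explain the existing
discrepancy. A radiative explanation must involve at least two photons attached
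to the proton.

We have not calculated $\delta_{2\gamma}$ or hard proton emission. When only
the electron is detected, Eq.~(\ref{eq:Phi0}) remains exact, but $D^A$ depends
on $\epsilon$ through the cuts and the slope bound does not apply.

\appendix

\section{Second order terms of the sum rule}
\label{app:c}

The second moments of the $\overline{\rm MS}$ coefficient functions of $F_L$
are given in Ref.~\cite{Larin}, for $T_R=1/2$ and $n_f$ flavors. With
$a=\alpha_s/4\pi$, and omitting the terms proportional to $C_A$, they are
\begin{align}
c_q&=\frac43C_Fa+a^2\left[C_F^2\Big(\frac{64}5\zeta_3-\frac{1906}{135}\Big)
-C_Fn_f\Big(\frac{92}{27}+\frac{80}{27}\Big)\right],\nn\\
c_g&=\frac23n_fa-a^2C_Fn_f\Big(\frac{116}{135}+\frac{16}5\zeta_3\Big).
\end{align}
The two $n_f$ terms of $c_q$ are the non-singlet and the pure singlet
contributions. QED with one fermion corresponds to $C_F=1$, $C_A=0$, $n_f\to2$
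and $a=\ab/4\pi$. This gives
\begin{align}
c_e&=\frac43a+a^2\Big(\frac{64}5\zeta_3-\frac{3626}{135}\Big)
=\frac{\ab}{3\pi}\Big(1-2.151\,\frac\ab\pi\Big),\nn\\
c_\gamma&=\frac43a-a^2\Big(\frac{32}5\zeta_3+\frac{232}{135}\Big)
=\frac{\ab}{3\pi}\Big(1-1.765\,\frac\ab\pi\Big),
\end{align}
and Eq.~(\ref{eq:sum}) follows from Eq.~(\ref{eq:mom}).

The leading order evolution equations are
$d\xi_\gamma/dL=(\ab/\pi)(2/3-\xi_\gamma)$ and $d\ln\ab/dL=\ab/3\pi$, with
$\xi_\gamma=0$ at $L=0$. Their solution is
$\xi_\gamma=\frac23(1-\alpha^3/\ab^3)$. It equals $0.025$ for $L=16$, and it
stays below $2/3$ as $\ab$ grows.

\section{Soft photon integrals for proton detection}
\label{app:soft}

Let $k'$ be the momentum of the scattered electron. A soft photon of momentum
$\kappa$ gives $1-x=n\kappa$, with $n=2k'/Q^2$. The real emission correction is
\begin{equation}
-\frac{\alpha}{4\pi^2}\sum_{i,j}s_is_jI(p_i,p_j),\qquad
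I(p_i,p_j)=\int\frac{d^3\kappa}{\kappa_0}\,
\frac{(p_ip_j)\,\theta(\delta-n\kappa)}{(p_i\kappa)(p_j\kappa)},
\label{eq:soft}
\end{equation}
where $s_i=1,-1,-Z,Z$ for $p_i=k,k',p,p'$. The terms containing $Z$, taken
together, have at most an integrable singularity along $\vec k'$. Up to powers
of $m/Q$, we may therefore replace $n$ in them by the null vector
$2(k'-m^2k/Q^2)/Q^2$. Then $nk=1$ and $nk'=m^2/Q^2$.

Combine the denominators using ${\cal P}=p_i+wp_j$, $0<w<\infty$. Put
$t=n\kappa/n{\cal P}$, and let $\kappa_\perp$ be orthogonal to $n$ and
${\cal P}$. Then $d^3\kappa/\kappa_0=\pi\,d\kappa_\perp^2dt/t$ and
$2{\cal P}\kappa=t{\cal P}^2+(\kappa_\perp^2+\lambda^2)/t$. The two
integrations are elementary, and for $\lambda\to0$ they give
\begin{equation}
I(p_i,p_j)=2\pi(p_ip_j)\int_0^\infty\frac{dw}{{\cal P}^2}\,
\ln\frac{\delta^2{\cal P}^2}{\lambda^2(n{\cal P})^2}.
\label{eq:I}
\end{equation}

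For the interference, let $l=k$ or $k'$ and $h=p$ or $p'$, and set
$\sigma=2lh$ and $u=\sigma w$. Then ${\cal P}^2=m^2+u+M^2u^2/\sigma^2$. Split
the integral at $u_1$, which is much larger than $m^2$ and much smaller than
the other scales. The part $u<u_1$ does not depend on $h$.

In the remaining part put $v=M^2u/\sigma^2$, so that ${\cal P}^2=u(1+v)$. The
lower limit is $v=e^{-Y}$, with $Y=\ln[\sigma^2/(M^2u_1)]$. One has
$n{\cal P}=u/Q^2$ for $l=k'$. For $l=k$ one has $n{\cal P}=1+bv$, where
$b=4EE'/Q^2$ for both choices of $h$. Denoting by dots the terms independent of
$h$, we obtain
\begin{align}
I(k',h)&=\pi\int_{e^{-Y}}^\infty\frac{dv}{v(1+v)}
\Big[\Lambda'+\ln\frac{1+v}{v}\Big]+\dots
=\pi\Big(Y\Lambda'+\frac{Y^2}2\Big)+\dots,\nn\\
I(k,h)&=\pi\int_{e^{-Y}}^\infty\frac{dv}{v(1+v)}
\Big[\Lambda+\ln\frac{v(1+v)}{(1+bv)^2}\Big]+\dots
=\pi\Big(Y\Lambda-\frac{Y^2}2\Big)+\dots,
\end{align}
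where $\Lambda'=2\ln[\delta Q^2M/(\lambda\sigma)]$ and
$\Lambda=2\ln[\delta\sigma/(\lambda M)]$.

The combinations $Y+\Lambda'$ and $Y-\Lambda$ do not depend on $h$. Completing
the squares gives $I(k',h)=-\pi\Lambda'^2/2+\dots$ and
$I(k,h)=\pi\Lambda^2/2+\dots$. With $kp=k'p'=ME$ and $kp'=k'p=ME'$,
\begin{align}
I(k,p)-I(k,p')&=2\pi\ln\rho\,\ln\frac{4\delta^2EE'}{\lambda^2},\nn\\
I(k',p')-I(k',p)&=2\pi\ln\rho\,\ln\frac{\delta^2Q^4}{4\lambda^2EE'}.
\end{align}
The part of Eq.~(\ref{eq:soft}) linear in $Z$ is $Z\alpha/2\pi^2$ times the sum
of these two lines, that is, $(2Z\alpha/\pi)\ln\rho\,\ln(\delta^2Q^2/\lambda^2)$.
Adding the infrared part of two photon exchange gives Eq.~(\ref{eq:Kint}).

For proton emission, write ${\cal P}/\sqrt{{\cal P}^2}=(\cosh y,0,0,\sinh y)$
in the Breit frame, with $|y|\le\varphi/2$. Then
$(pp')\,dw/{\cal P}^2=\coth\varphi\,dy$ and
$n{\cal P}/\sqrt{{\cal P}^2}=(\ch\cosh y+\sinh y)/Q$. Symmetrizing
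Eq.~(\ref{eq:I}) in $y$, we find
\begin{gather}
I(p,p')=4\pi\coth\varphi\int_0^{\varphi/2}H(y)\,dy,\qquad
I(p,p)+I(p',p')=4\pi H(\varphi/2),\nn\\
H(y)=\ln\frac{\delta^2Q^2}{\lambda^2(1+\sinh^2\psi\cosh^2y)}.
\end{gather}
Since $\cosh^2(\varphi/2)=1+\tau$, the $Z^2$ part of Eq.~(\ref{eq:soft}) is
$(\alpha/\pi)[K_p+(\varphi\coth\varphi-1)\ln(Q^2/\lambda^2)]$. The last term
does not depend on $\epsilon$ or $\delta$, and its divergence cancels that of
the proton vertex correction.

\end{document}
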